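\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\M}{\overline{M}}
\newcommand{\cM}{\overline{\mathcal{M}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\f}{\varphi}

\begin{document}
\title{On the isomorphisms between Hassett's moduli spaces}
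\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M_{g,A}$ be Hassett's moduli space of genus $g$ stable curves with $n$ markings of weights $A=(a_1,\dots,a_n)$, where $2g-2+n\geq 3$. We compute its automorphism group for every genus, for all weights and over any field, and we determine when two weight data give isomorphic spaces. In genus zero, where the answer was known for special weights, the automorphism group scheme is a group of permutations if the $n-2$ smallest weights add up to more than one. Otherwise it is an explicit smooth group of positive dimension. In positive genus every automorphism is a permutation of the markings, also in characteristic two. In particular, $\M_g$ has no non-trivial automorphisms for $g\geq 3$ in any characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The moduli space $\M_{g,n}$ of stable pointed curves is expected to have no symmetries besides the permutations of the markings. This principle goes back to \textit{H. L. Royden} \cite{Ro}. In characteristic zero, and for $2g-2+n\geq 3$, it was established by \textit{A. Bruno} and \textit{M. Mella} \cite{BM} in genus zero and by \textit{A. Massarenti} \cite{Ma} in positive genus.

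The compactifications $\M_{g,A}$ of \textit{B. Hassett} \cite{Ha} depend on rational weights $A=(a_1,\dots,a_n)$, and allow a set of markings to collide when its weight is at most one. Their automorphisms were studied by Massarenti and Mella \cite{MM} in characteristic zero. They treated all weights in positive genus, while in genus zero they treated most of the spaces occurring in the blow-up construction of \textit{M. Kapranov} \cite{Ka}. \textit{B. Fantechi} and Massarenti \cite{FM1}, \cite{FM2} extended results of this kind to other fields. The GIT quotients of $(\PP^1)^n$, which correspond to weights of sum close to two, were considered by \textit{M. Bolognesi} and Massarenti \cite{BoM}. Recently \textit{A. Mandini} and Massarenti \cite{MaM} computed the automorphisms of all such quotients that are small $\QQ$-factorial modifications of the blow-up of $\PP^{n-3}$ at $n-1$ points.

In this paper we remove all restrictions on the weights and on the field. Write $[n]=\{1,\dots,n\}$ and $a_I=\sum_{i\in I}a_i$, and set
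$$\cK_A=\{I\subseteq[n] : |I|\geq 3,\ a_I\leq 1\},\qquad \cS_A=\{\sigma\in S_n:\sigma(\cK_A)=\cK_A\}.$$
The group $\cS_A$ is a product of symmetric groups, see Lemma \ref{perm}. For $0\leq\ell\leq n-1$ let $G_\ell\subseteq PGL(n-2)$ be the subgroup fixing each of $\ell$ points of $\PP^{n-3}$ in linear general position. Our main result is the following.

\begin{theoremn}\label{T0}
Let $k$ be any field, let $n\geq 5$, and let $a_1\leq\dots\leq a_n$ be any weight data in genus zero. Let $\ell$ be the number of indices $i<n$ such that $a_{[n]}-a_i-a_n>1$. The automorphism group scheme of $\M_{0,A}$ over $k$ is
\begin{itemize}
\item[-] $\cS_A$, if $\ell=n-1$, that is if $a_1+\dots+a_{n-2}>1$;
\item[-] $\Gm^{n-3}\rtimes\cS_A$, if $\ell=n-2$;
\item[-] $G_\ell\rtimes(\cS_A\cap S_\ell)$, if $\ell\leq n-3$ and $a_1+\dots+a_{n-3}+a_n>1$;
\item[-] $PGL(2)^{n-3}\rtimes S_{n-3}$, if $a_1+\dots+a_{n-3}+a_n\leq 1$.
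\end{itemize}
Here $S_\ell$ permutes the first $\ell$ markings.
\end{theoremn}

The method of \cite{BM} and \cite{MM} needs forgetful morphisms, and for general weights in genus zero there are none. We use instead a numerical description of certain boundary divisors: a prime divisor has nef conormal bundle of degree at least two if and only if it parametrizes reducible curves with at least three markings on each side of the node. Once these divisors are removed, we are left in codimension one with a product of lines or with a blow-up of $\PP^{n-3}$ at $\ell$ points.

In positive genus we obtain the following statement, which concerns abstract groups and not group schemes.

\begin{theoremn}\label{Tg}
Let $k$ be any field, let $g\geq 1$ and $n\geq 0$, and assume $2g-2+n\geq 3$. For any weight data $A$, the stack $\cM_{g,A}$ and its coarse moduli space satisfy
$$\Aut(\cM_{g,A})\cong\Aut(\M_{g,A})\cong\cS_A.$$
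\end{theoremn}

In characteristic zero this is \cite[Theorem 2]{MM}, and for positive characteristic see \cite{FM1}, \cite{FM2}. The earlier arguments rest on the fibration theorem of \textit{A. Gibney}, \textit{S. Keel} and \textit{I. Morrison} \cite{GKM}, which excludes characteristic two, and for $n=0$ on Royden's transcendental theorem. To our knowledge Theorem \ref{Tg} is new in characteristic two, and for $n=0$ in every positive characteristic. In the latter case we show that a non-trivial automorphism would produce a twisted logarithmic vector field along the divisor of irreducible nodal curves, and we rule this out with the Cartier operator.

Our arguments apply equally to isomorphisms between two different spaces.

\begin{theoremn}\label{Tiso}
Let $k$ be any field, and let $A,B$ be weight data for the same pair $(g,n)$, with $2g-2+n\geq 3$. Then $\M_{g,A}\cong\M_{g,B}$ if and only if $\sigma(\cK_A)=\cK_B$ for some $\sigma\in S_n$.
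\end{theoremn}

For smooth GIT quotients of $(\PP^1)^n$ over $\mathbb{C}$, compare the theorem of \textit{M. Farber}, \textit{J.-C. Hausmann} and \textit{D. Sch\"utz} \cite{FHS}, which recovers the chamber from the cohomology ring. The language of collision complexes is used in \cite{FHK} for the tropical analogue of our problem. For the five pairs $(g,n)$ with $0<2g-2+n<3$, which we do not discuss, the space does not depend on the weights.

Section \ref{PRE} collects the facts we need on Hassett's spaces. In Section \ref{INV} we find divisors and fibrations that every isomorphism has to respect. The three theorems are proved in Section \ref{AUT}.

\section{Hassett's spaces, permutations and Kapranov's model}\label{PRE}
Until the last proof of the paper $k$ is algebraically closed of characteristic $p\geq 0$. We always assume $2g-2+n\geq 3$.

Weight data are rational numbers $0<a_i\leq 1$ with $2g-2+a_{[n]}>0$. A connected nodal curve $C$ with smooth marked points $x_1,\dots,x_n$ is $A$-stable if $\omega_C(\sum a_ix_i)$ is ample and any set of coinciding markings has weight at most one. We use the following results of \cite[Theorem 2.1 and Section 4]{Ha}.
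\begin{itemize}
\item[-] The stack $\cM_{g,A}$ of $A$-stable curves is smooth and proper. Its coarse space $\M_{g,A}$ is normal and projective, and it is smooth if $g=0$.
\item[-] If $a_i\geq b_i$ for all $i$, there is a birational reduction morphism $\cM_{g,A}\to\cM_{g,B}$, which is an isomorphism if $\cK_A=\cK_B$. The exceptional divisors of $\rho_A:\M_{g,n}\to\M_{g,A}$ are the divisors $\Delta_{0,I}$ of curves with a rational tail marked by $I$, for $I\in\cK_A$.
\item[-] If $S\subseteq[n]$ and $2g-2+a_S>0$, there is a morphism $p_S$ forgetting the markings outside $S$. For $|S|\leq 2$ its target is the Deligne-Mumford space $\M_{g,S}$.
\end{itemize}

In every characteristic $\Pic(\M_{g,n})_\QQ$ is generated by $\lambda$, the classes $\psi_i$ and the boundary classes \cite{Mo}, and the $\psi_i$ are nef \cite{Ke}. These classes are defined over $\mathbb{Z}$, so their intersection numbers, which we compute on the stack, do not depend on $p$.

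A permutation $\sigma\in S_n$ acts on $M_{g,n}$, and hence defines a birational map $\M_{g,A}\dashrightarrow\M_{g,B}$.

\begin{Lemma}\label{perm}
This map is an isomorphism if and only if $\sigma(\cK_A)=\cK_B$, and then it comes from an isomorphism of stacks. Furthermore, $\cS_A$ is the group of all permutations preserving the function $\nu(i)=|\{I\in\cK_A: i\in I\}|$.
\end{Lemma}
\begin{proof}
We may relabel so that $\sigma$ is the identity. Let $|I|\geq 3$. If $g=0$ assume also $|I|\leq n-2$, since larger sets have weight greater than one. Take a general curve of $\Delta_{0,I}$ and vary the moduli of its tail marked by $I$. The morphism $\rho_A$ maps this family to a point exactly when $a_I\leq 1$. So the condition is necessary.

Conversely, if $\cK_A=\cK_B$ then $\cK_{A_t}$ is constant along the segment $A_t=(1-t)A+tB$. Given $t_0$, choose weight data $A'$ slightly smaller than $A_{t_0}$ in each coordinate, so that $\cK_{A'}=\cK_A$. For all rational $t$ near $t_0$ the reduction $\cM_{g,A_t}\to\cM_{g,A'}$ exists and is an isomorphism. We conclude by the compactness of the segment.

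Clearly $\cS_A$ preserves $\nu$. If $a_i\leq a_j$, replacing $j$ by $i$ injects the members of $\cK_A$ containing $j$ but not $i$ into those containing $i$ but not $j$. If $\nu(i)=\nu(j)$ this is a bijection, so the transposition $(ij)$ lies in $\cS_A$.
\end{proof}

Thus $\cS_A$ is generated by the transpositions it contains, which are called admissible in \cite{MM}.

\subsubsection*{Kapranov's model}
Let $g=0$ and $d=n-3\geq 2$. We write $D_I=D_{I^c}$ for the boundary divisors of $\M_{0,n}$.

\begin{Construction}\label{kap}
Fix $p_1,\dots,p_{n-1}\in\PP^d$ in linear general position, defined over the prime field, and let $\Lambda_J$ be the span of the $p_j$ with $j\in J$. By \cite{Ka}, see also \cite[Section 6]{Ha}, $\M_{0,n}$ is the iterated blow-up of $\PP^d$ along the $\Lambda_J$ with $1\leq|J|\leq d-1$. The divisor over $\Lambda_J$ is $D_{J\cup\{n\}}$. For $i,j<n$, the divisor $D_{ij}$ is the strict transform of the hyperplane $\Lambda_{[n-1]\setminus\{i,j\}}$. The hyperplane class pulls back to $\psi_n$, so $\psi_n^d=1$.

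We denote by $Y_\ell$ the blow-up of $\PP^d$ at $p_1,\dots,p_\ell$, and we take $G_\ell$ to be the stabilizer of these points. The preimage of $G_\ell$ in $GL(d+1)$ is open in a linear space of matrices, so $G_\ell$ is smooth and connected. Note that $G_{n-2}=\Gm^d$ and that $G_{n-1}$ is trivial.
\end{Construction}

\begin{Definition}
A prime divisor of $\M_{0,A}$ is \textit{wide} if it is the image of some $D_I$ with $3\leq|I|\leq n-3$. We denote by $U_A\subseteq\M_{0,A}$ the complement of the wide divisors. Weight data $a_1\leq\dots\leq a_n$ are \textit{of product type} if $a_1+\dots+a_{n-3}+a_n\leq 1$.
\end{Definition}

\begin{Lemma}\label{types}
Let $a_1\leq\dots\leq a_n$, and let $\ell$ be as in Theorem \ref{T0}.
\begin{itemize}
\item[$(a)$] If $A$ is of product type then $\M_{0,A}\cong(\PP^1)^d$, and $a_I\leq 1$ exactly when $I$ contains at most one of $n-2,n-1,n$.
\item[$(b)$] Otherwise the natural map $U_A\dashrightarrow Y_\ell$ is an isomorphism in codimension one, and the birational action of $G_\ell$ on $\M_{0,A}$ is regular.
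\end{itemize}
\end{Lemma}
\begin{proof}
$(a)$ A set containing at most one of the last three indices has weight at most one. Since $a_{[n]}>2$, any two of these indices have total weight greater than one. A reducible $A$-stable curve would have two end components, each carrying two of the last three markings, which is impossible. So the curve is $\PP^1$, the last three markings can be put at $0,1,\infty$, and the others are arbitrary.

$(b)$ The morphism $\rho_A$ contracts $D_{ij}$ exactly when $a_{[n]}-a_i-a_j\leq 1$. This never happens for $i,j<n$, and for $j=n$ it means $i>\ell$. So the same prime divisors of $\M_{0,n}$ survive on $U_A$ and on $Y_\ell$.

If $J$ contains an index $j>\ell$, the complement of $J\cup\{n\}$ has weight at most one, and $D_{J\cup\{n\}}$ is contracted. Hence the prime divisors of $\M_{0,A}$ are those of $\PP^d$ together with certain $D_{J\cup\{n\}}$ with $J\subseteq[\ell]$. Write an ample class as $mH-\sum m_JD_{J\cup\{n\}}$, where $H$ is the strict transform of a general hyperplane. The sections of its $r$-th multiple are the forms of degree $rm$ with multiplicity at least $rm_J$ along each of these $\Lambda_J$. These subspaces are $G_\ell$-invariant. So the preimage of $G_\ell$ in $GL(d+1)$ acts on the section ring, and $G_\ell$ acts on its Proj, which is $\M_{0,A}$.
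\end{proof}

\section{Intrinsic divisors and fibrations of $\M_{g,A}$}\label{INV}
We begin with genus zero. The boundary divisors of $\M_{0,n}$ have nef conormal bundles, a fact exploited by Keel and \textit{J. McKernan} \cite{KMc}. The following converse is the key to Theorem \ref{T0}.

\begin{Proposition}\label{wide}
A prime divisor $D\subset\M_{0,A}$ is wide if and only if $-D_{|D}$ is nef and $(-D_{|D})^{d-1}\geq 2$. In particular, any isomorphism $\M_{0,A}\to\M_{0,B}$ maps $U_A$ onto $U_B$.
\end{Proposition}
\begin{proof}
Write $\rho_A^*D=\widetilde D+E$, where $\widetilde D$ is the strict transform and $E$ is an effective sum of exceptional divisors that map into $D$. Set $N=-\rho_A^*D_{|\widetilde D}$. The condition in the statement says that $N$ is nef and $N^{d-1}\geq 2$.

Suppose that $D$ is wide, with $\widetilde D=D_I$. Then $a_I>1$ and $a_{I^c}>1$, so all points of $D$ are singular curves. The general point of an exceptional divisor maps to a smooth curve, so $E=0$. On $D_I\cong\M_{0,|I|+1}\times\M_{0,n-|I|+1}$ the class $N$ is therefore the sum of the two $\psi$-classes at the node. It is nef, and $N^{d-1}=\binom{n-4}{|I|-2}\geq 2$.

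Conversely, let $N$ be nef with $N^{d-1}\geq 2$. If $\widetilde D=D_{ij}\cong\M_{0,n-1}$, then $N=\psi-E_{|\widetilde D}$, where $\psi$ is the class at the node. Both $N$ and $\psi$ are nef, so $N^{d-1}\leq\psi^{d-1}=1$, a contradiction.

It remains to exclude that $\widetilde D$ meets $M_{0,n}$. Since $N$ is nef and big, it is the sum of an ample and an effective $\QQ$-divisor. Let $x\in\widetilde D\cap M_{0,n}$ be general. Every irreducible curve $\Gamma\subseteq\widetilde D$ through $x$ has $N\cdot\Gamma>0$ and $E\cdot\Gamma\geq 0$, and hence
\begin{equation}\label{neg}
\widetilde D\cdot\Gamma<0.
\end{equation}
Let $\Sigma$ be the fiber through $x$ of the morphism $\M_{0,n}\to\M_{0,n-2}$ forgetting the first two markings. It is the blow-up of $\PP^1\times\PP^1$ at $n-2$ distinct points of the diagonal. If $\Sigma\subseteq\widetilde D$ then, as $x$ is general, $\widetilde D$ is a pull-back over $M_{0,n-2}$. So it has degree zero on the curves in $\Sigma$, against (\ref{neg}).

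Otherwise let $\Gamma$ be a component through $x$ of the effective divisor $\widetilde D_{|\Sigma}$. By (\ref{neg}) we have $\Gamma^2<0$ on $\Sigma$. Let $a\leq b$ be the two degrees of the image of $\Gamma$ in $\PP^1\times\PP^1$, and let $m_j$ be its multiplicities at the blown-up points. As $\Gamma$ meets $M_{0,n}$, it is neither the diagonal nor a ruling through one of these points. Intersecting with those curves gives $m_j\leq a$ and $\sum m_j\leq a+b$. Therefore
$$\Gamma^2=2ab-\sum m_j^2\geq 2ab-a(a+b)\geq 0,$$
a contradiction.
\end{proof}

\subsubsection*{Fibrations in positive genus}
Let $g\geq 1$ and $n\geq 1$. If $g\geq 2$ and $S=\{i\}$, an \textit{$S$-curve} is the closure in $\M_{g,A}$ of the locus obtained from a general pointed curve by moving $x_i$. If $g=1$ we allow any non-empty proper subset $S\subset[n]$, and we move the $x_i$ with $i\in S$ by a common translation. In this case $S$ and $S^c$ give the same curves, and we identify them.

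\begin{Lemma}\label{gkm}
A nef divisor on $\M_{g,A}$ that is not big has degree zero on the $S$-curves for some $S$.
\end{Lemma}
\begin{proof}
Let $N$ be its pull-back to $\M_{g,n}$. For $p\neq 2$, \cite[Theorem 0.9]{GKM} says that a nef and non-big $N$ is pulled back along a morphism forgetting one marking if $g\geq 2$, and is a sum of pull-backs from $\M_{1,S}$ and $\M_{1,S^c}$ if $g=1$. This gives the claim.

For $p=2$, write $N$ in terms of tautological classes and regard it as a class over $\mathbb{Z}$. Add a small multiple of a class that is ample over $\mathbb{Z}$. Since ampleness is an open condition, we see in the limit that $N$ is nef in characteristic zero. Its top self-intersection and its degrees on $S$-curves do not depend on the characteristic, so we are reduced to the previous case.
\end{proof}

\begin{Proposition}\label{fib}
Let $\f:\M_{g,A}\to\M_{g,B}$ be an isomorphism. After relabeling the markings of the target, $\f$ maps $\{i\}$-curves to $\{i\}$-curves for every $i$. Moreover, for every $S\subseteq[n]$ with $|S|\leq 2$, and $|S|=2$ if $g=1$, there is an automorphism $\f_S$ of $\M_{g,S}$ such that $p_S\circ\f=\f_S\circ p_S$.
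\end{Proposition}
\begin{proof}
The $S$-curves are the components of the general fibers of a morphism $q_S$ onto its image. Indeed, take $q_S=p_{S^c}$ if $g\geq 2$ and $q_S=(p_S,p_{S^c})$ if $g=1$. Apply Lemma \ref{gkm} to the pull-back of an ample class by $q_S\circ\f$. We find $T$ such that $\f$ maps $T$-curves to $S$-curves. So $\f$ permutes these finitely many families, which proves the first claim for $g\geq 2$.

For $g=1$ we have to recognize the singletons. Let $e_S\in\QQ^n/\QQ(1,\dots,1)$ be the characteristic vector of $S$. Starting at a general point and moving along the curves of two distinct families $S,T$ we sweep out a surface. It contains the curve of a third family $R$ through that point exactly when $e_R\in\langle e_S,e_T\rangle$. Suppose $S$ and $T$ divide $[n]$ into four non-empty parts. Then $ae_S+be_T$ takes the values $0,a,b,a+b$, at least three of which are distinct if $ab\neq 0$, so there is no such $R$. If they divide $[n]$ into three parts, there is one. Hence the number of families $T$ for which $R$ exists is $2^{|S|}+2^{n-|S|}-4$. This number is preserved by $\f$, and it is maximal exactly when $S$ or $S^c$ is a singleton.

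For the second claim, note that $p_S\circ\f\circ\rho_A$ is constant in each of the variables $x_i$ with $i\notin S$. So it contracts the general fiber of $\M_{g,n}\to\M_{g,S}$. The latter morphism has connected fibers of constant dimension and pushes $\cO$ forward to $\cO$. The rigidity lemma \cite[Lemma 1.6]{KM} then gives a morphism $\f_S$, and $\f^{-1}$ gives its inverse.
\end{proof}

\subsubsection*{The boundary of $\M_g$}
Now let $n=0$, $g\geq 3$ and $p>0$. We write $\Delta_0,\dots,\Delta_{\lfloor g/2\rfloor}$ for the boundary divisors, $\delta_i$ for their classes on the stack, and $\delta_+=\sum_{i\geq 1}\delta_i$. For $p\neq 2$ any automorphism preserves the boundary by \cite[Corollary 0.12]{GKM}. To include $p=2$ we need a form of the Cornalba-Harris inequality \cite{CH}. We prove it by the method of \textit{G. Xiao} \cite{Xi}, as adapted to positive characteristic in \cite{SSZ}.

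\begin{Lemma}\label{slope}
If a complete irreducible curve $B\subset\M_g$ meets $M_g$, then $(8+\frac4g)\lambda\cdot B\geq(\delta_0+2\delta_+)\cdot B$.
\end{Lemma}
\begin{proof}
After a finite base change, $B$ is smooth and carries a relatively minimal semistable family $f:X\to B$ with $X$ smooth. Let $\omega=\omega_{X/B}$ and $\EE=f_*\omega$. The image of $f^*\EE\to\omega$ is $\mathcal{I}\cdot\omega(-Z)$, where $Z$ is effective and vertical and $\mathcal{I}$ defines a finite set of base points. On a resolution of $\mathcal{I}$ the bundle $\EE$ generates a line bundle $L$. Since $\omega\cdot Z\geq 0$,
$$L^2\leq\omega^2+Z^2-|\{\text{base points}\}|,\qquad -Z^2=\sum_{\text{nodes}}(z-z')^2,$$
where $z,z'$ are the multiplicities of $Z$ on the two branches of a node.

Consider a node separating a fiber into $Y$ and $Y'$. Suppose that $z=z'$ and that the node is not a base point. Let $t$ be a local parameter on $B$. For some local section $\eta$ of $\EE$, the form $t^{-z}\eta$ generates $\omega$ at the node. Then $t^{-z-1}\eta\wedge dt$ has non-zero Grothendieck residue there, with respect to the divisors $(z+1)Y$ and $(z+1)Y'$. These are complete and meet only at the node, which contradicts the residue theorem. There are $\delta_+\cdot B$ separating nodes, so
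$$L^2\leq\omega^2-\delta_+\cdot B=(12\lambda-\delta_0-2\delta_+)\cdot B.$$

It remains to show that $gL^2\geq 4(g-1)\deg\EE$. After a Frobenius base change, the Harder-Narasimhan filtration $\EE_1\subset\dots\subset\EE_s=\EE$ has strongly semistable quotients \cite[Theorem 2.7]{La}, of slopes $\mu_1>\dots>\mu_s$. On a suitable smooth model, $\EE_i$ generates a line bundle $L_i\subseteq L$. By Clifford's theorem its degree on a general fiber $F$ is at least $2r_i-2$, where $r_i$ is the rank of $\EE_i$. The classes $N_i=L_i-\mu_iF$ are nef, and $L_j-L_i$ is effective for $i<j$. Therefore
$$N_j^2-N_i^2\geq(\mu_i-\mu_j)(N_i+N_j)\cdot F.$$
We also have $L^2=N_s^2+(4g-4)\mu_s$ and $\deg\EE=\sum_{i<s}r_i(\mu_i-\mu_{i+1})+g\mu_s$. Summing over the pairs $(i,i+1)$, for which $(N_i+N_{i+1})\cdot F\geq 4r_i-2$, gives $L^2\geq 4\deg\EE-2(\mu_1+\mu_s)$. The pair $(1,s)$ gives $L^2\geq(2g-2)(\mu_1+\mu_s)$. Adding $g-1$ times the first inequality to the second completes the proof.
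\end{proof}

\begin{Proposition}\label{fix}
Any automorphism $\f$ of $\M_g$ preserves the boundary and restricts to the identity on $\Delta_0$.
\end{Proposition}
\begin{proof}
The class $\lambda$ is the pull-back of an ample class by the Torelli morphism to the minimal compactification of $A_g$ \cite[Chapter V]{FC}. This morphism sends a stable curve to the Jacobian of its normalization. So the curves on which $\lambda$ vanishes cover the boundary and do not meet $M_g$.

Let $N=a\lambda-\sum b_i\delta_i$ be nef and non-zero. Intersecting with the one-dimensional strata, as in \cite[Theorem 2.1]{GKM}, gives $0\leq b_i\leq 2b_0$ and $a\geq 12b_0-b_1$. Hence $a\geq 10b_0$ and $a>0$. As $8+\frac4g<10$, Lemma \ref{slope} shows that $N$ is positive on every curve meeting $M_g$. Taking $N=\f^*\lambda$ we see that $\f$ permutes the boundary divisors.

Write $\f^*\lambda=a\lambda-E$ and $\f_*\lambda=a'\lambda-E'$, with $a,a'>0$ and $E,E'$ effective boundary classes. Then $\lambda=aa'\lambda-aE'-\f_*E$. The classes $\lambda,\delta_i$ are independent, so $E=0$, and comparing top self-intersections gives $\f^*\lambda=\lambda$. Thus $\f$ permutes the connected components of the fibers of the Torelli morphism. The fiber through a general point of $\Delta_i$ is a curve if $i=1$, a surface disjoint from $\Delta_1$ if $i\geq 2$, and a surface meeting $\Delta_1$ if $i=0$. So $\f$ preserves $\Delta_1$ and $\Delta_0$.

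The normalization of $\Delta_0$ is $\M_{g-1,2}/S_2$. Its fiber over a general $[C]\in M_{g-1}$ is $\Sigma_C=\Sym^2(C)/\Aut(C)$, and the preimage of $\Delta_1$ cuts out the diagonal. By the above, $\f$ induces isomorphisms $\Sigma_C\to\Sigma_{C'}$ respecting the diagonals. We claim that they come from isomorphisms of varieties $\Phi:\Pic^2(C)\to\Pic^2(C')$. For $g\geq 4$ the group $\Aut(C)$ is trivial, and we take Albanese varieties.

For $g=3$, note that $\f$ acts trivially on $\Pic(\M_3)_\QQ$. A general pencil of plane quartics consists of stable curves, and it meets every prime divisor except $\Delta_1$ and the hyperelliptic divisor. So $\f$ preserves the latter. Put $J=\Pic^2(C)$, with origin $\omega_C$. Then $\Sigma_C$ is the quotient by $\pm1$ of the blow-up of $J$ at the origin. Its hyperelliptic points lie over $J[2]$ and include the exceptional curve, while the non-zero points of $J[2]$ give singular points, by purity of the branch locus. Removing the hyperelliptic and the singular points thus leaves $(J\setminus J[2])/\pm1$. Its \'etale fundamental group is $\pi_1(J)\rtimes\{\pm1\}$, in which $\pi_1(J)$ is the only abelian open subgroup of index two. So our isomorphism lifts to the double covers, and it extends to the abelian surfaces. This proves the claim.

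The map $\Phi$ carries the curve $\Gamma_C=\{\cO_C(2x):x\in C\}$ onto $\Gamma_{C'}$. The map $C\to\Gamma_C$ is generically injective, so the normalization of $\Gamma_C$ is a Frobenius twist $C^{(p^e)}$, with the same $e\geq 0$ for all general $C$. Hence we may take $C'=C$. After composing with an automorphism of $C$, the map $\Phi$ fixes $\Gamma_C$ pointwise. The differences of points of $\Gamma_C$ generate the Jacobian, so $\Phi$ is the identity. Therefore $\f$ is the identity on the general $\Sigma_C$, and hence on $\Delta_0$.
\end{proof}

\section{Automorphisms and isomorphisms of $\M_{g,A}$}\label{AUT}
\subsubsection*{Genus zero}
By Proposition \ref{wide} and Lemma \ref{types} we need to know the pseudo-automorphisms of $Y_\ell$, that is the birational self-maps which are isomorphisms in codimension one. Define $P_\ell\subseteq S_n$ by
$$P_{n-1}=S_n,\qquad P_{n-2}=S_{n-2}\times S_2,\qquad P_\ell=S_\ell\ \text{ for }\ell\leq n-3.$$
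In characteristic zero the case $\ell=n-1$ of the next lemma is known, see \cite{MaM}. For the use of symmetries of the effective cone compare also \cite{AFKM}.

\begin{Lemma}\label{psaut}
The group of pseudo-automorphisms of $Y_\ell$ is $G_\ell(k)\rtimes P_\ell$.
\end{Lemma}
\begin{proof}
The group $P_\ell$ permutes the divisors of $\M_{0,n}$ that are contracted in $Y_\ell$, so it acts by pseudo-automorphisms. Let $H$ be the hyperplane class, and let $E_i=D_{in}$, $i\leq\ell$, be the exceptional divisors. No multiple of $E_i$ moves. So $E_i$ spans an extremal ray of the effective cone and is the only prime divisor on that ray. The same holds for its translates under $P_\ell$. In particular, $P_\ell$ acts faithfully on $\Pic(Y_\ell)$.

A pseudo-automorphism preserves $K=-(d+1)H+(d-1)\sum E_i$. If it fixes each $E_i$ then it fixes $H$, so it is linear and lies in $G_\ell(k)$. Thus $G_\ell(k)$ is the kernel of the action on $\Pic(Y_\ell)$. It is enough to show that any pseudo-automorphism $\f$ permutes the $E_i$ after composition with an element of $P_\ell$.

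Let $\ell\leq d$. A hypersurface of degree $m$ has multiplicity at most $m$ at each point, so the monoid of effective classes is freely generated by the $E_i$ and $H_0=H-\sum E_i$. Since $-K=(d+1)H_0+2\sum E_i$ and $d+1>2$, the map $\f$ fixes $H_0$ and permutes the $E_i$.

Let $\ell=d+1$. Then $Y_\ell$ is toric, and its effective cone is generated by the $E_i$ and by the divisors $H_i=D_{i,n-1}$, of class $H-\sum_{j\neq i}E_j$. So $\f$ permutes these divisors. The only equalities between sums of two different pairs of them are $H_i+E_j=H_j+E_i$, with $i\neq j$. Hence $\f$ preserves the graph joining $H_i$ to $E_j$ for $i\neq j$. This bipartite graph is connected, because $\ell\geq 3$. So $\f$ preserves or exchanges its two sides, and the transposition of $n-1$ and $n$ exchanges them.

Let $\ell=d+2$. The general fiber $F_i$ of the morphism forgetting the $i$-th marking lies in the open set over which $\M_{0,n}\to Y_\ell$ is an isomorphism. The $S_n$-equivariant map $\Pic(Y_\ell)_\QQ\to\QQ^n$ with coordinates $x_i=D\cdot F_i$ sends $D_{ij}$ to $e_i+e_j$. It is onto, and hence an isomorphism. Evaluating on the $D_{ij}$ shows that $x_1+\dots+x_{n-1}-x_n$ is twice the coefficient of $H$. By symmetry, effective classes satisfy $0\leq 2x_i\leq\sum_jx_j$ for all $i$. These inequalities define the cone over the polytope $\{x\in[0,1]^n:\sum x_j=2\}$, whose vertices are the $e_i+e_j$. So $\f$ permutes the $D_{ij}$. A sum $D_{ij}+D_{rs}$ equals the sum of another pair exactly when $\{i,j\}\cap\{r,s\}=\emptyset$, so $\f$ preserves disjointness. As $n\geq 5$, a family of $n-1$ pairwise intersecting pairs consists of all pairs containing one index. Hence $\f$ acts on the $D_{ij}$ as an element of $S_n$.
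\end{proof}

\begin{Theorem}\label{zero}
Theorem \ref{T0}, and Theorem \ref{Tiso} for $g=0$, hold when $k$ is algebraically closed.
\end{Theorem}
\begin{proof}
Order both $A$ and $B$ increasingly, and let $\f:\M_{0,A}\to\M_{0,B}$ be an isomorphism. By Proposition \ref{wide} it maps $U_A$ onto $U_B$.

Suppose that $A$ is of product type, so that $U_A=\M_{0,A}=(\PP^1)^d$. If $B$ were not of product type, $(\PP^1)^d$ would be isomorphic in codimension one to some $Y_\ell$, with $\ell=d-1\geq 1$. This is impossible, as every prime divisor of $(\PP^1)^d$ moves and $E_1$ does not. So $B$ is of product type, and $\cK_A=\cK_B$ by Lemma \ref{types}. The automorphism group scheme of $(\PP^1)^d$ is $PGL(2)^d\rtimes S_d$.

Now suppose that neither is of product type. By Lemma \ref{types}, $\f$ induces a map $Y_{\ell(A)}\dashrightarrow Y_{\ell(B)}$ which is an isomorphism in codimension one. Comparing Picard numbers gives $\ell(A)=\ell(B)=\ell$. By Lemma \ref{psaut}, $\f=\gamma\circ\sigma$ with $\gamma\in G_\ell(k)$ and $\sigma\in P_\ell$. Since $\gamma$ is an automorphism of $\M_{0,B}$, the map $\sigma$ is an isomorphism, and $\sigma(\cK_A)=\cK_B$ by Lemma \ref{perm}. That lemma also gives the converse in Theorem \ref{Tiso}.

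For $A=B$ we have found that the group of automorphisms is $G_\ell(k)\rtimes(\cS_A\cap P_\ell)$. If $\ell=n-2$ then $[n-2]$ is the only member of $\cK_A$ with $n-2$ elements, so $\cS_A\subseteq P_\ell$. This gives the groups in the statement.

Finally, a vector field on $\M_{0,A}$ restricts to $U_A$ and then extends to $Y_\ell$. So it comes from a vector field on $\PP^d$ vanishing at $p_1,\dots,p_\ell$, that is from the Lie algebra of $G_\ell$. Hence the action of $G_\ell$ identifies this Lie algebra with $H^0(\M_{0,A},T_{\M_{0,A}})$. The automorphism group scheme is therefore smooth, with identity component $G_\ell$.
\end{proof}

\begin{Example}
If all the weights are equal then $a_1+\dots+a_{n-2}>2(n-2)/n>1$, so $\Aut(\M_{0,A})\cong S_n$.

The first step of Kapranov's construction has weights $(\frac{1}{n-2},\dots,\frac{1}{n-2},\frac{s}{n-2},1)$. The cases $1<s<n-3$ are not covered by \cite[Theorem 1]{MM}. Here $\ell=n-2$, and $\cK_A$ contains $\{1,2,n-1\}$ but not $\{1,2,n\}$, so the group is $\Gm^{n-3}\rtimes S_{n-2}$. For $s=n-3$ we recover the group $\Gm^{n-3}\rtimes(S_{n-2}\times S_2)$ of the Losev-Manin space.
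\end{Example}

\subsubsection*{Pointed curves of positive genus}
We first treat $\M_{2,1}$. Its general fiber over $\M_2$ is the quotient $\PP^1$ of the curve by the hyperelliptic involution $\iota$. In characteristic two this line carries only three branch points, so it does not determine the curve.

\begin{Proposition}\label{M21}
The group $\Aut(\M_{2,1})$ is trivial.
\end{Proposition}
\begin{proof}
By Proposition \ref{fib} an automorphism $\f$ covers an automorphism $\overline\f$ of $\M_2$. The classes $\delta_0,\delta_1$ are a basis of $\Pic(\M_2)_\QQ$. The divisors $\Delta_1$ and $\Delta_0$ are covered by curves on which $(\delta_0,\delta_1)$ is a positive multiple of $(12,-1)$ and of $(-2,1)$ respectively. So any other prime divisor has class $a\delta_0+b\delta_1$ with $12a\geq b\geq 2a>0$, and it is not extremal. Hence $\overline\f$ permutes $\Delta_0$ and $\Delta_1$. It preserves both, because the general fiber of $\M_{2,1}$ is irreducible over the first and reducible over the second. Comparing degrees on fibers, $\f^*\psi=\psi+v$ with $v$ pulled back from $\M_2$. Then $(\f^m)^*\psi=\psi+mv$ is nef for all $m\in\mathbb{Z}$, so $v=0$. Thus $\f$ acts trivially on $\Pic(\M_{2,1})_\QQ$.

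Let $W$ be the prime divisor of Weierstrass points. In characteristic zero its class is $3\psi-\lambda-\delta_1$ \cite{EH}. The specialization of this divisor lies in the fixed locus of $\iota$, which is finite over $M_2$ and over the general points of $\Delta_0$ and $\Delta_1$. So in any characteristic the class of $W$ is a positive multiple of $3\psi-\lambda-\delta_1$. The standard values
$$\psi^4=\tfrac{1}{1152},\quad\psi^3\lambda=\tfrac{1}{480},\quad\psi^2\lambda^2=\tfrac{7}{2880},\quad\psi^3\delta_1=0,\quad\psi^2\lambda\delta_1=-\psi^2\delta_1^2=\tfrac{1}{576},$$
for the first three of which see \cite{FP}, give $(3\psi-\lambda-\delta_1)^2\psi^2=-\frac{1}{1920}$. Hence $W\cdot\f(W)\cdot\psi^2<0$, and $\f(W)=W$ because $\psi$ is nef.

If $p\neq 2$, then $W$ cuts out the six branch points on a general fiber. They determine the curve and have trivial stabilizer in $PGL(2)$, so $\f$ is the identity.

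Let $p=2$. An ordinary curve with its branch points at $\infty,0,1$ has an equation $y^2+y=r(x)$, where $r$ has poles of order at most two at these points. Modulo functions $u^2+u$, a polar part $b_2x^{-2}+b_1x^{-1}$ has the single invariant $b_2+b_1^2$. This gives the normal form
$$y^2+y=\alpha x^2+\frac{\beta}{x^2}+\frac{\gamma}{(x+1)^2},\qquad(\alpha,\beta,\gamma)\in T=\Gm^3.$$
So the ordinary locus of $M_2$ is $T/S_3$, with $S_3$ permuting the coordinates. Its preimage in $M_{2,1}$ is $(T\times\PP^1)/S_3$, and $W$ is birational to $T/S_2$.

The complement of $T/S_3$ in $M_2$ is a prime divisor $V$. Its general member $y^2+y=x^3+ax+b/x$ has two branch points and automorphism group $\langle\iota\rangle$, so $M_{2,1}$ is smooth along the corresponding fiber. On the other hand, suppose $W$ has fewer than three points over an ordinary curve. Then the fiber contains the image of a point of $T\times\PP^1$ with non-trivial stabilizer. This image is singular by purity, since $S_3$ acts freely in codimension one. It follows that $\overline\f(V)=V$.

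The field $k(T)$ is the Galois closure of $k(W)$ over $k(M_2)$. So $\overline\f$ lifts to an automorphism $\Phi$ of the variety $T$ normalizing $S_3$. All automorphisms of $S_3$ are inner, so we may assume that $\Phi$ commutes with $S_3$. Then $\Phi^*\alpha=c\,\alpha^a(\beta\gamma)^b$, and symmetrically for $\beta$ and $\gamma$. Invertibility means $(a-b)^2(a+2b)=\pm1$, so $b=0$ and $a=\pm1$.

An arc of ordinary curves tending to a general point of $V$ can be written, after a base change, as $y^2+x(x+\epsilon)y=f(x)$. Here $f=\sum_{i\leq 6}f_ix^i$ has regular coefficients, $\epsilon\to 0$, and $f_1$ is a unit because the limit is smooth. Passing to the normal form gives
$$\alpha=\epsilon^2(f_6+f_5^2),\qquad\beta=\frac{f_0}{\epsilon^4}+\frac{f_1^2}{\epsilon^6},\qquad\gamma=\frac{f(\epsilon)}{\epsilon^4}+\frac{f'(\epsilon)^2}{\epsilon^6},$$
and hence $\beta+\gamma=f_1\epsilon^{-3}+O(\epsilon^{-2})$. So, up to the order of the coordinates,
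$$\alpha\to 0,\qquad\beta,\gamma\to\infty,\qquad(\beta+\gamma)^2/\beta\to 1.$$
The map $\Phi$ carries such arcs to such arcs. The first two limits force $a=1$, and then the last one forces $c=1$. Thus $\overline\f$ is the identity. The cubic extension $k(W)/k(M_2)$ is not Galois, so $\f$ is the identity on $W$. It therefore fixes three points of the general fiber $\PP^1$, and it is the identity.
\end{proof}

\begin{Theorem}\label{pointed}
If $g\geq 1$ and $n\geq 1$, any isomorphism $\f:\M_{g,A}\to\M_{g,B}$ is induced by a permutation.
\end{Theorem}
\begin{proof}
Relabel the markings as in Proposition \ref{fib}. We show that $\f$ is the identity on a dense open subset of $M_{g,n}$. As in \cite{Ma} and \cite{MM}, the idea is to read off the curve from the fibers of the forgetful morphisms.

Let $g\geq 3$. The fiber of $\M_{g,1}\to\M_g$ over a general point $[C]$ is $C$, and $\Aut(C)$ is trivial. So $\f_\emptyset$ and all the $\f_{\{i\}}$ are the identity. As $(p_{\{1\}},\dots,p_{\{n\}})$ is generically injective, so is $\f$.

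Let $g=2$. All the $\f_{\{i\}}$ are the identity by Proposition \ref{M21}. So each $\f_{\{i,j\}}$ is either the identity or the map $\tau:(C,x,y)\mapsto(C,x,\iota y)$, and it is enough to show that $\tau$ is not regular on $\M_{2,2}$. Take a smoothing $C_s$ of a general irreducible nodal curve, with local equation $uv=s^2$, and blow up the node. The involution $\iota$ exchanges the two branches. So it acts as $z\mapsto c/z$ on the exceptional line, where the two nodes are $0$ and $\infty$. Let $x(s)$ be a section through a general point $z$ of this line. The limit of $(C_s,x(s),x(s))$ in $\Delta_{0,\{1,2\}}\subset\M_{2,2}$ does not depend on $z$. The limit of $(C_s,x(s),\iota x(s))$ contains the four-pointed line $(0,\infty,z,c/z)$, so it does depend on $z$. Hence $\tau$ is not regular.

Let $g=1$, so that $n\geq 3$. The surface $\M_{1,2}$ has Picard number two and fibers over $\M_{1,1}$. So $\Delta_{0,\{1,2\}}$ is its only curve of negative self-intersection, and each $\f_{\{i,n\}}$ preserves it. Restricting $\f$ to an $\{n\}$-curve gives an isomorphism $\chi:C\to C'$ with
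$$\f(C,x_1,\dots,x_{n-1},x)=(C',x_1',\dots,x_{n-1}',\chi(x)).$$
On this curve, $x=x_i$ is the only point that $p_{\{i,n\}}$ maps into $\Delta_{0,\{i,n\}}$. Hence $\chi(x_i)=x_i'$ for all $i<n$, and the two pointed curves are isomorphic.
\end{proof}

\subsubsection*{Curves without markings}
Let $g\geq 3$ and $p>0$, and put $h=g-1$. Let $U\subset\M_g$ be the open set of curves without non-trivial automorphisms. It is smooth, and its boundary $\partial$ has normal crossings. Let $\xi:\cM_{h,2}\to\cM_g$ be the gluing morphism, and consider the smooth variety $Z=\xi^{-1}(U)$. The next lemma uses the known device of generating the Hodge bundle of an ordinary family by differentials fixed by the Cartier operator.

\begin{Lemma}\label{pos}
Let $L$ be a line bundle on $Z$ with a non-zero map $\xi^*\Omega_U(\log\partial)\to L$. Then a positive power of $L$ has a non-zero section.
\end{Lemma}
\begin{proof}
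Let $\pi$ be the universal curve of genus $g$, and let $\EE=\pi_*\omega$. The Kodaira-Spencer map identifies $\Omega_U(\log\partial)$ with $\pi_*\omega^{\otimes 2}$.

We claim that $\Sym^2\EE\to\pi_*\omega^{\otimes2}$ is onto at the general point of $\Delta_0$. It is enough to check this on the curve obtained from $\PP^1$ by gluing $g$ general pairs $(u_i,v_i)$. Put $\eta_i=dx/((x-u_i)(x-v_i))$. The $3g-3$ products
$$\eta_i^2\ \ (1\leq i\leq g),\qquad\eta_1\eta_2,\qquad\eta_1\eta_j,\ \eta_2\eta_j\ \ (3\leq j\leq g)$$
are independent. Indeed, the double poles exclude the $\eta_i^2$ from any relation. The simple poles at $u_j,v_j$ then exclude $\eta_1\eta_j$ and $\eta_2\eta_j$, because $\eta_1/\eta_2$ takes different values at these two points. This proves the claim, and we get a non-zero map $q:\Sym^2\EE\to L$ on $Z$.

Let $F$ be the absolute Frobenius of $Z$, and let $V:\EE\to F^*\EE$ be the dual of the action of Frobenius on $R^1\pi_*\cO$. This action is bijective for the rational nodal curve above, so $V$ is generically bijective. In a local frame, the equation $F^*\eta=V(\eta)$ reads $y_i^p=\sum_jv_{ij}y_j$. So it defines a subscheme of the total space of $\EE$ which is finite and flat over $Z$. By Lang's theorem its geometric generic fiber spans the fiber of $\EE$. Hence there are an integral finite cover $Z'\to Z$ and sections $\eta,\eta'$ of $\EE$ on $Z'$ with $q(\eta\eta')\neq 0$. The norm of $q(\eta\eta')$ is the required section.
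\end{proof}

\begin{Lemma}\label{noneff}
No positive multiple of $-\xi^*\delta_0$ has a non-zero section on $Z$.
\end{Lemma}
\begin{proof}
Otherwise $-m\xi^*\delta_0\sim D+D'$ on $\cM_{h,2}$, with $m>0$, $D$ effective and $D'$ supported outside $Z$. It is enough to find a one-cycle $B$ with $D\cdot B\geq 0$, $D'\cdot B=0$ and $\xi^*\delta_0\cdot B>0$.

We first list the prime divisors outside $Z$. On a smooth curve a general pair of points is not preserved by any non-trivial automorphism. So such a divisor, if it meets the interior, dominates $M_h$. This forces $h=2$, and it is the divisor of conjugate pairs. Inspecting the general curve of each boundary divisor, we find in addition only $\Delta_{0,\{1,2\}}$, $\Delta_{1,\emptyset}$ and, if $h=2$, $\Delta_{1,\{1\}}$.

Let $h\geq 3$, and take $B=\psi_1^{3h-2}$. Then $D\cdot B\geq 0$, since $\psi_1$ is nef. The class $\psi_1$ is trivial on $\Delta_{0,\{1,2\}}$, and on $\Delta_{1,\emptyset}$ it comes from $\cM_{h-1,3}$, of dimension $3h-3$. So $D'\cdot B=0$. We have
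$$\xi^*\delta_0=\delta_{irr}+\sum_{i=1}^{h-1}\delta_{i,\{1\}}-\psi_1-\psi_2.$$
Recall that $c_h=\int_{\cM_{h,1}}\psi^{3h-2}=1/(24^hh!)$, see \cite{FP}. The string and dilaton equations give
$$\psi_1\cdot B=c_h,\qquad\psi_2\cdot B=(2h-1)c_h,\qquad\delta_{irr}\cdot B=\tfrac12c_{h-1}=12hc_h.$$
Therefore $\xi^*\delta_0\cdot B\geq 10hc_h>0$.

Let $h=2$. Consider the affine space $\mathbb{A}^9$ of quartics $xyz^2+zf_3(x,y)+f_4(x,y)$, which all have a node at $[0:0:1]$. Being singular at a given other point imposes three independent conditions. Having a singularity worse than a node there imposes a further one. So the members that are not nodal form a subset of codimension at least two, which is invariant under $(f_3,f_4)\mapsto(cf_3,c^2f_4)$. Take the coefficients of $f_3$ and $f_4$ to be general binary forms of degree one and two respectively. We obtain a family of nodal plane quartics over $\PP^1$. Normalizing the fixed node gives a complete curve $B\to\cM_{2,2}$ through two general points. Hence $D\cdot B\geq 0$ and $\lambda\cdot B>0$.

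The dualizing sheaf of the glued curve is very ample along $B$, and nowhere on the four divisors listed above. So $D'\cdot B=0$. Along $B$ the map $\Sym^2\EE\to\pi_*\omega^{\otimes 2}$ is an isomorphism and there are no separating nodes. Taking degrees gives $4\lambda\cdot B=(13\lambda-\xi^*\delta_0)\cdot B$, so $\xi^*\delta_0\cdot B=9\lambda\cdot B>0$.
\end{proof}

\begin{Theorem}\label{unpointed}
If $g\geq 3$ then $\Aut(\M_g)$ is trivial in any characteristic.
\end{Theorem}
\begin{proof}
For $p=0$ this is proved in \cite{Ma}. Let $p>0$, and suppose that $\f$ is a non-trivial automorphism. By Proposition \ref{fix} it preserves the boundary and is the identity on $\Delta_0$.

Let $x\in U\cap\Delta_0$. Choose formal coordinates $t_j$ at $x$ such that the boundary is $t_1\cdots t_r=0$ and $\Delta_0$ is $t_1\cdots t_s=0$, with $1\leq s\leq r$. For $i\leq s$ we have $\f^*f\equiv f$ modulo $t_i$ for all $f$. Since $\f$ permutes the branches of the boundary, it follows that it preserves each of them. So $u_j=\f^*t_j/t_j$ is a unit for $j\leq r$, and $u_j\equiv 1$ modulo $t_i$ whenever $i\leq s$ and $i\neq j$.

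Let $t\in\cO_x$ be a local equation of $\Delta_0$. The restriction $c$ of $\f^*t/t$ to $\Delta_0$ is the function by which $\f$ acts on $\cO(-\Delta_0)_{|\Delta_0}$. A multiple of $\Delta_0$ is Cartier on $\M_g$, so a power of $c$ is regular on the projective variety $\Delta_0$. Hence $c$ is constant. A general irreducible curve with two nodes lies in $U$, and at that point $c=u_1u_2=1$.

Let $v$ be the valuation of $\Delta_0$, and set
$$m=\min\{v(\f^*f/f-1):f\in k(\M_g)^*\}.$$
This is finite because $\f$ is not the identity, and $m\geq 1$ because $c=1$. The rule
$$\theta(df/f)=\f^*f/f-1\pmod{t^{m+1}}$$
therefore defines a non-zero logarithmic derivation at the generic point of $\Delta_0$.

We check that $\theta$ is regular at every $x\in U\cap\Delta_0$. For $f\in\cO_x$ the difference $\f^*f-f$ is divisible by $t^m$, and by continuity the same holds in the completion. In particular $t_i^m$ divides $u_j-1$ for $i\leq s$ and $j\neq i$. Write $t=wt_1\cdots t_s$ with $w$ a unit. Both $\f^*t/t$ and $\f^*w/w$ are congruent to $1$ modulo $t^m$, so $t_i^m$ divides $u_i-1$ as well. Thus $t^m$ divides the values $u_j-1$ and $\f^*t_j-t_j$ of $\theta$ on the frame $dt_j/t_j$ $(j\leq r)$, $dt_j$ $(j>r)$. We obtain a generically non-zero map
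$$\theta:\Omega_U(\log\partial)_{|\Delta_0}\longrightarrow\cO_U(-m\Delta_0)_{|\Delta_0}.$$
Its pull-back to $Z$ contradicts Lemmas \ref{pos} and \ref{noneff}.
\end{proof}

\subsubsection*{Arbitrary fields and the stack $\cM_{g,A}$}
We can now complete the proofs of the statements in the Introduction.

\begin{proof}[Proof of Theorems \ref{T0}, \ref{Tg} and \ref{Tiso}]
Let $k$ be any field. The actions of the groups in Theorem \ref{T0} and the isomorphisms of Lemma \ref{perm} are defined over the prime field, and coarse moduli spaces commute with field extensions. Over $\overline k$ we can check whether a homomorphism of group schemes is an isomorphism, and whether a morphism equals a given permutation. So Theorems \ref{T0} and \ref{Tiso}, and Theorem \ref{Tg} for the coarse space, follow from Theorems \ref{zero}, \ref{pointed} and \ref{unpointed} together with Lemma \ref{perm}. Here we use that $S_n$ acts faithfully on $M_{g,n}$ when $2g-2+n\geq 3$.

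In this range $\cM_{g,A}$ is a normal separated Deligne-Mumford stack with trivial generic stabilizer. By \cite[Proposition A.1]{FMN}, two of its automorphisms that agree on a dense open substack are isomorphic. Hence, as in \cite{MM}, the map $\Aut(\cM_{g,A})\to\Aut(\M_{g,A})$ is injective. For $g\geq 1$ it is surjective by Lemma \ref{perm}.
\end{proof}

\end{document}
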